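\documentclass[letterpaper,11pt,leqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\ASCLT}{\textup{\textsf{ASCLT}}}
\newcommand{\QCLT}{\textup{\textsf{QCLT}}}
\newcommand{\head}[1]{\medskip\noindent$\bullet$ \textbf{#1}}

\begin{document}

\title[A short proof of quantitative and almost sure CLTs]
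{A short proof of quantitative and almost sure central limit theorems for Gaussian integral functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Maini, Rossi and Zheng on integrals, over growing domains, of a square-integrable function of a stationary Gaussian field. The theorem consists of a \emph{quantitative central limit theorem} in quadratic Wasserstein distance and an \emph{almost sure central limit theorem}. We deduce both from one Stein kernel inequality, applied first at a single scale and then at a pair of scales. Under the same hypotheses, the argument gives a better rate of convergence. It also repairs a step in the original derivation of the rate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a centered stationary Gaussian field $\{B_x\}_{x\in\R^d}$, $d\ge1$, with real values, unit variance and almost surely continuous paths. Its covariance function $\cC(x)=\E[B_xB_0]$ is continuous and satisfies $|\cC|\le\cC(0)=1$. Fix a compact set $D\subset\R^d$ with nonempty interior and a Borel function $\varphi$ with $0<\Var\varphi(Z)<\infty$, where $Z$ is standard normal. This note concerns the behavior, as $t\to\infty$, of
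\[
Y_t=\int_{tD}\varphi(B_x)\,dx,\qquad \sigma_t^2=\Var(Y_t),\qquad F_t=\frac{Y_t-\E[Y_t]}{\sigma_t}.
\]
No smoothness is asked of $\varphi$, so that $Y_t$ may be, for instance, the volume of an excursion set. We expand $\varphi$ in Hermite polynomials,
\[
\varphi=\E[\varphi(Z)]+\sum_{p\ge R}a_pH_p,\qquad a_R\ne0,
\]
where $R\ge1$ is the Hermite rank. We put $b_p=a_p\sqrt{p!}$, so that $\sum_p b_p^2<\infty$, and $\cP=\{p\ge R:a_p\neq0\}$.

\head{Notations.} We write $A\les A'$ if $A\le cA'$ for a constant $c$ determined by $\cC$, $D$, $\varphi$ and the parameters in the conditions below. Such constants never depend on scales, chaos orders or cutoffs. We write $A\asymp A'$ if $A\les A'\les A$. The norm of $L^2(\Omega)$ is $\|\cdot\|_2$, and all Hilbert tensor norms are written $\|\cdot\|$. For random vectors, $W_2(X,X')$ is the infimum of $(\E|X-X'|^2)^{1/2}$ over all couplings.

\subsection{Breuer--Major type CLTs and their almost sure versions}

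When $\cC\in L^R(\R^d)$, the Gaussian fluctuations of $Y_t$ go back to Breuer and Major \cite{BM83}. Rates of convergence are usually obtained by the Malliavin--Stein method \cite{NP12}. For nonsmooth $\varphi$, one applies it to a truncation of the chaos expansion, as Nourdin, Peccati and Podolskij did in \cite{NPP11}. Maini and Nourdin \cite{MN24} showed by spectral methods that the fluctuations can remain Gaussian for oscillating covariances outside $L^R(\R^d)$, such as that of Berry's random wave model.

Almost sure central limit theorems for Gaussian functionals were obtained by Bercu, Nourdin and Taqqu \cite{BNT10}. They combined Malliavin calculus with the criterion of Ibragimov and Lifshits \cite{IL00}, under smoothness assumptions. Maini, Rossi and Zheng \cite{MRZ} removed all smoothness assumptions on $\varphi$ and proved a logarithmic rate in $W_2$. Their main theorem is the one we reprove here. More recently, McAuley \cite{McA26} used quasi-association to prove an almost sure central limit theorem for topological functionals of smooth fields with integrable covariance.

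\subsection{Main results}

\begin{definition}
The family $\{F_t\}_{t\ge t_0}$ satisfies the almost sure central limit theorem \textup{(}$\ASCLT$\textup{)} if, with probability one, the measures $\frac1{\log T}\int_{t_0}^T\delta_{F_t}\frac{dt}{t}$ converge weakly to the law of $Z$ as $T\to\infty$.
\end{definition}

The hypotheses are Conditions 1.5--1.8 of \cite{MRZ}. To state them, set
\begin{align*}
w_{r,M}&=\int_{|x|\le r}\sum_{p=R}^Mb_p^2\,\cC^p(x)\,dx,\\
h_t(k,l)&=\int_{(tD)^4}\cC^k(x-y)\,\cC^k(z-w)\,\cC^l(x-z)\,\cC^l(y-w)\,dx\,dy\,dz\,dw,\\
\xi_R(t)&=\sigma_t^{-2}\sup\big\{h_t(k,l)^{1/2}:\ k,l\ge1,\ k+l\ge R\big\}.
\end{align*}

\begin{condition}\label{c:decay}
For some $C_1,\delta>0$, we have $|\cC(x)|\le C_1|x|^{-\delta}$ for all $x\ne0$.
\end{condition}

\begin{condition}\label{c:local}
For some $C_2,\alpha>0$, we have $\cC(x)\le1-C_2|x|^\alpha$ in a neighborhood of $0$.
\end{condition}

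\begin{condition}\label{c:var}
We are in at least one of the following cases.
\begin{itemize}
\item[(c1)] $\cC\in L^R(\R^d)$, and $\varphi-\E[\varphi(Z)]$ is not odd, that is, $\cP$ contains an even integer.
\item[(c2)] $\cC^R\ge0$, and $r\mapsto w_{r,R}$ varies regularly at infinity.
\item[(c3)] $D$ is a ball centered at $0$ and, for some integer $M\ge R$ with $(M+1)\delta>d$, the function $r\mapsto w_{r,M}$ varies regularly at infinity and has a limit in $(0,\infty]$.
\end{itemize}
\end{condition}

\begin{condition}\label{c:xi}
For some $\theta_0>0$, we have $\xi_R(t)\les(\log t)^{-\theta_0}$ for all large $t$.
\end{condition}

\begin{theorem}\label{thm:main}
Under Conditions \ref{c:decay}--\ref{c:xi}, there is $t_0\ge e$ such that $\sigma_t>0$ for $t\ge t_0$ and the following hold.

\smallskip\noindent
\textbf{\textup{(1)} [$\QCLT$]} For $t\ge t_0$,
\begin{equation}\label{qclt}
W_2(F_t,Z)\les\xi_R(t)+(\log t)^{-\frac d{2\alpha}}\les(\log t)^{-\min\{\theta_0,\frac d{2\alpha}\}}.
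\end{equation}

\smallskip\noindent
\textbf{\textup{(2)} [$\ASCLT$]} The family $\{F_t\}_{t\ge t_0}$ satisfies the $\ASCLT$.
\end{theorem}

This contains \cite[Theorem 1.9]{MRZ}. The exponent stated there is $\min\{\theta_0-\theta,\frac{\theta d}{2\alpha}\}$, for any $0<\theta<\min\{1,\theta_0\}$, and it is always smaller than the exponent in \eqref{qclt}. For example, when $d=\alpha=2$ and $\theta_0=\frac12$, the exponent improves from $\frac16$ to $\frac12$.

\subsection{Further comments}

\begin{remark}[On the proof]
We keep two ideas of \cite{MRZ}: the chaos expansion is cut at a level that grows with the scale, and the remainder is controlled by the decay of $\int|\cC|^p$ in $p$. The simplifications are as follows.

\smallskip\noindent
(i) We cut $F_s$ and $F_t$ at the \emph{same} level, of order $\log s$, and compare the pair with a standard Gaussian vector. The $\ASCLT$ then follows from the Borel--Cantelli lemma. This dispenses with the Ibragimov--Lifshits criterion, with renormalizing the truncations, and with transferring the $\ASCLT$ from the truncations back to $F_t$.

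\smallskip\noindent
(ii) The bound on $\int|\cC|^p$ comes from Laplace's method, in place of a doubling inequality for positive definite functions.

\smallskip\noindent
(iii) One estimate, Lemma \ref{lem:full}, gives both the decorrelation of distant scales and the control of the interaction between different chaoses. It replaces the case-by-case covariance bounds of \cite{MRZ} and the analysis of intersections of balls with different radii.

\smallskip\noindent
No result of \cite{MRZ} is used. We quote only basic Wiener chaos calculus, the Stein kernel inequality of \cite{LNP15}, Potter's bounds, the spectral representation, and the decay of the Fourier transform of a ball.
\end{remark}

\begin{remark}[On the exponent $\theta_0$]\label{rem:gap}
In the arXiv version of \cite{MRZ}, the rate is derived from Proposition 2.7(ii). That statement bounds the standard deviation of $\Gamma(Y,Y)$, defined in Section \ref{s:MS} below, linearly by the self-contractions of the kernels of $Y$. Such a bound fails for sums of different chaoses. If $Y=cZ+\varepsilon H_2(Z)$ with $c^2+2\varepsilon^2=1$, then $\Gamma(Y,Y)=(c+2\varepsilon Z)(c+\varepsilon Z)$ has standard deviation of order $\varepsilon$, while the only self-contraction has norm $\varepsilon^2$.

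A square root is lost in the last line of the proof of that proposition. Restoring it does no harm to the $\ASCLT$, but it halves the exponent $\theta_0-\theta$. The terms responsible are the full contractions of a kernel against a kernel of higher order, which were singled out by Es-Sebaiy \cite{Es24}. Lemma \ref{lem:full} shows that in our setting they are polynomially small. The rate announced in \cite{MRZ} is therefore correct.
\end{remark}

\begin{remark}[On Condition \ref{c:local}]
Condition \ref{c:decay} already implies Condition \ref{c:local} with $\alpha=2$, so the latter is not needed for the $\ASCLT$. Indeed, choose $A$ such that $\cC(y)\le\frac12$ for $|y|\ge A$. For $0<|x|\le A$ and $n=\lceil A/|x|\rceil\le2A/|x|$, stationarity gives $1\le\|B_{nx}-B_0\|_2^2\le n^2\|B_x-B_0\|_2^2=2n^2(1-\cC(x))$.
\end{remark}

\head{Organization of this paper.} Section \ref{s:prelim} gathers the general tools. Section \ref{s:main} states three estimates on the chaos kernels and deduces Theorem \ref{thm:main} from them. These estimates are proved in Section \ref{s:tech}.

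\section{Preliminaries}\label{s:prelim}

We fix $\eta=\min\{\delta,d/2\}$ and an integer $m>d/\delta$. By Condition \ref{c:decay},
\begin{equation}\label{decay}
\int_{\R^d}|\cC|^m<\infty,\qquad\int_{|x|\le t}|\cC|\les t^{d-\eta},\qquad\int_{(tD)^2}|\cC(x-y)|\,dx\,dy\les t^{2d-\eta}\qquad(t\ge1).
\end{equation}

\subsection{Regular variation}

An eventually positive measurable function $v$ varies regularly at infinity, with index $\rho$, if $v(rt)/v(t)\to r^\rho$ as $t\to\infty$ for each $r>0$. If $v$ is also continuous and positive on $[1,\infty)$, Potter's bounds \cite[Theorem 1.5.6]{BGT87} give, for each fixed $\varepsilon>0$,
\[
(t/s)^{\rho-\varepsilon}\les v(t)/v(s)\les(t/s)^{\rho+\varepsilon},\qquad1\le s\le t.
\]

Choose once and for all a case of Condition \ref{c:var} that holds, and define for $t\ge0$
\[
v(t)=1+\int_{|x|\le t}|\cC|^R\quad\text{in cases (c1) and (c2)},\qquad v(t)=1+|w_{t,M}|\quad\text{in case (c3)}.
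\]
This function is continuous. It varies regularly, since it either has a finite positive limit or is asymptotic to a constant multiple of $w_{t,R}$ or $w_{t,M}$. By \eqref{decay}, $1\le v(t)\les t^{d-\eta}$ for $t\ge1$, so its index $\rho$ lies in $[0,d-\eta]$. Hence $v(ct)\asymp v(t)$ for each fixed $c>0$, and
\begin{equation}\label{potter}
\frac{v(s)}{v(t)}\les\Big(\frac ts\Big)^{1/2}\quad(0<s\le t),\qquad\qquad\frac{v(t)}{v(s)}\les\Big(\frac ts\Big)^{d-\eta/2}\quad(1\le s\le t).
\end{equation}
(For $s<1$, the first bound holds simply because $v(s)\les1\le v(t)$.)

\subsection{The Malliavin--Stein bound}\label{s:MS}

The chaos calculus recalled here can be found in \cite[Chapters 2 and 6]{NP12}. Write $B_x=I_1(e_x)$, where $I_1$ is an isonormal process over a real separable Hilbert space $\fH$ and $\langle e_x,e_y\rangle=\cC(x-y)$. The multiple integrals $I_p$ of different orders are orthogonal. They satisfy $I_p(e_x^{\otimes p})=H_p(B_x)$ and $\|I_p(f)\|_2^2\le p!\|f\|^2$, with equality for symmetric $f$. Thus
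\begin{equation}\label{chaos}
Y_t-\E[Y_t]=\sum_{p\in\cP}a_pI_p(f_{t,p}),\qquad f_{t,p}=\int_{tD}e_x^{\otimes p}\,dx,\qquad\sigma_t^2=\sum_{p\in\cP}b_p^2\|f_{t,p}\|^2.
\end{equation}

Contractions are bilinear, with $e_x^{\otimes p}\otimes_re_y^{\otimes q}=\cC^r(x-y)\,e_x^{\otimes(p-r)}\otimes e_y^{\otimes(q-r)}$. In particular,
\begin{equation}\label{self}
\|f_{t,p}\otimes_kf_{t,p}\|^2=h_t(k,p-k)=h_t(p-k,k),\qquad1\le k<p.
\end{equation}
For symmetric $u,u'$ of orders $p,q$ and $0\le r\le p\wedge q$, we have $\|u\otimes_ru'\|\le\|u\|\,\|u'\|$ and
\begin{equation}\label{CS}
\|u\otimes_ru'\|^2=\langle u\otimes_{p-r}u,\,u'\otimes_{q-r}u'\rangle\le\|u\otimes_{p-r}u\|\,\|u'\otimes_{q-r}u'\|.
\end{equation}

For centered $G,G'$ with finite chaos expansions, let $\Gamma(G,G')=\langle\mathsf DG,-\mathsf D\mathsf L^{-1}G'\rangle$, where $\mathsf D$ is the Malliavin derivative and $\mathsf L$ is the Ornstein--Uhlenbeck generator. The form $\Gamma$ is bilinear, and the product formula gives
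\begin{equation}\label{product}
\Gamma\big(I_p(u),I_q(u')\big)=\sum_{r=1}^{p\wedge q}r!\binom pr\binom{q-1}{r-1}I_{p+q-2r}(u\otimes_ru').
\end{equation}

A Stein kernel of a centered random vector $X$ in $\R^n$ is a matrix $\tau(X)$ such that $\E[X_i\phi(X)]=\sum_j\E[\tau_{ij}(X)\partial_j\phi(X)]$ for all smooth test functions $\phi$. Ledoux, Nourdin and Peccati \cite[Proposition 3.1]{LNP15} proved that $W_2(X,\mathbf Z)^2\le\E\|\tau(X)-\mathrm{Id}\|_{\rm HS}^2$, where $\mathbf Z$ is standard Gaussian in $\R^n$. If the $X_i$ have finite chaos expansions, integration by parts \cite[Theorem 2.9.1]{NP12} shows that $\tau_{ij}(X)=\E[\Gamma(X_j,X_i)\,|\,X]$ is a Stein kernel. By Jensen's inequality,
\begin{equation}\label{stein}
W_2(X,\mathbf Z)\le\sum_{i,j=1}^n\big\|\Gamma(X_i,X_j)-\mathbf 1_{\{i=j\}}\big\|_2.
\end{equation}

Call a triple $(p,q,r)$ \emph{admissible} if $p,q\in\cP$, $1\le r\le p\wedge q$, and $p,q,r$ are not all equal.

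\begin{lemma}\label{lem:gamma}
Let $G=\sum_{p\le N}a_pI_p(u_p)$ and $G'=\sum_{q\le N}a_qI_q(u'_q)$, with symmetric kernels and indices in $\cP$. Then
\[
\big\|\Gamma(G,G')-\E[GG']\big\|_2\les\sum2^{p+q}\,\|u_p\otimes_ru'_q\|,
\]
where the sum is over admissible triples with $p,q\le N$.
\end{lemma}

\begin{proof}
Expand $\Gamma(G,G')$ by \eqref{product}. The terms with $p=q=r$ add up to $\E[GG']$. Any other term has $L^2$ norm at most $\|u_p\otimes_ru'_q\|$ times
\[
|a_pa_q|\,r!\binom pr\binom qr\sqrt{(p+q-2r)!}=|b_pb_q|\bigg[\binom pr\binom qr\binom{p+q-2r}{p-r}\bigg]^{1/2}\les2^{p+q}.\qedhere
\]
\end{proof}

\subsection{An auxiliary result on the ASCLT}

The next lemma is the classical second moment argument, as in Lacey and Philipp \cite{LP90}. By Fubini's theorem, $F_t$ is jointly measurable in $t$ and $\omega$.

\begin{lemma}\label{lem:asclt}
Let $Z'$ be an independent copy of $Z$. Suppose that, for some $\kappa\in(0,1)$,
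\[
W_2\big((F_s,F_t),(Z,Z')\big)\les(\log s)^{-\kappa}+(s/t)^\kappa,\qquad e\le t_0\le s\le t.
\]
Then $\{F_t\}_{t\ge t_0}$ satisfies the $\ASCLT$.
\end{lemma}

\begin{proof}
Fix a bounded Lipschitz function $\phi$ with $\E[\phi(Z)]=0$; constants in this proof may depend on $\phi$. The function $\phi(x)\phi(y)$ is Lipschitz on $\R^2$, so $|\E[\phi(F_s)\phi(F_t)]|\les(\log s)^{-\kappa}+(s/t)^\kappa$. Hence $A(\ell)=\ell^{-1}\int_{\log t_0}^\ell\phi(F_{e^x})\,dx$ satisfies, for $\ell\ge\log t_0$,
\[
\E[A(\ell)^2]\les\ell^{-2}\iint_{0<x<y<\ell}\big(x^{-\kappa}+e^{-\kappa(y-x)}\big)\,dx\,dy\les\ell^{-\kappa}.
\]
By the Borel--Cantelli lemma, $A(\ell_n)\to0$ almost surely along $\ell_n=n^{2/\kappa}$. Since $\phi$ is bounded and $\ell_{n+1}/\ell_n\to1$, we get $A(\ell)\to0$ almost surely as $\ell\to\infty$. To conclude, apply this, after centering, to each member of a countable convergence-determining family of bounded Lipschitz functions.
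\end{proof}

\section{Main proofs}\label{s:main}

\subsection{Three estimates}

The following lemmas use only Conditions \ref{c:decay}--\ref{c:var}.

\begin{lemma}[Variance]\label{lem:var}
We have $\sigma_t^2\les t^dv(t)$ for all $t>0$. Moreover, there is $t_0\ge e$ such that $\sigma_t^2\asymp t^dv(t)\ge t^d$ for $t\ge t_0$.
\end{lemma}

For $t\ge t_0$, put $u_{t,p}=f_{t,p}/\sigma_t$, so that $F_t=\sum_{p\in\cP}a_pI_p(u_{t,p})$.

\begin{lemma}[High orders]\label{lem:high}
For $t\ge t_0$ and $p\in\cP$,
\begin{itemize}
\item[(i)] $\|u_{t,p}\|^2\les p^{-d/\alpha}\le1$;
\item[(ii)] $\|u_{t,p}\otimes_ku_{t,p}\|\les t^{-\eta/2}$ whenever $p\ge2m$ and $1\le k<p$.
\end{itemize}
\end{lemma}

\begin{lemma}[Full contractions]\label{lem:full}
Let $\beta=\eta/(16d+12)$. For $t_0\le s\le t$ and $p,q\in\cP$,
\[
\|u_{t,p}\otimes_pu_{s,q}\|\les\begin{cases}(s/t)^\beta&\text{if }p=q,\\ t^{-\beta}&\text{if }p<q.\end{cases}
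\]
\end{lemma}

\subsection{Proofs of the QCLT and the ASCLT}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $t_0\le s\le t$ and let $N=\lfloor\frac\eta{16}\log s\rfloor$. We enlarge $t_0$ so that $N\ge1$ and Condition \ref{c:xi} applies on $[t_0,\infty)$. Below, $t_1$ and $t_2$ range over $\{s,t\}$. We cut both variables at level $N$:
\[
G_{t_1}=\sum_{p\in\cP,\ p\le N}a_pI_p(u_{t_1,p}).
\]
Since $\sum_pb_p^2<\infty$, Lemma \ref{lem:high}(i) and the case $p=q$ of Lemma \ref{lem:full} give
\begin{equation}\label{second}
\|F_{t_1}-G_{t_1}\|_2^2=1-\E[G_{t_1}^2]\les(\log s)^{-d/\alpha},\qquad\big|\E[G_sG_t]\big|\les(s/t)^\beta.
\end{equation}

\head{The contractions.} Let $(p,q,r)$ be admissible and $c=\|u_{t_1,p}\otimes_ru_{t_2,q}\|$. Exchanging the two kernels if necessary, assume $p\le q$. Then $r<q$. By \eqref{CS} and Lemma \ref{lem:high}(i),
\[
c^2\le\|u_{t_1,p}\otimes_{p-r}u_{t_1,p}\|\,\|u_{t_2,q}\otimes_{q-r}u_{t_2,q}\|\les\|u_{t_2,q}\otimes_{q-r}u_{t_2,q}\|.
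\]
This has three consequences.
\begin{itemize}
\item[(a)] If $q\ge2m$, then $c\les s^{-\eta/4}$ by Lemma \ref{lem:high}(ii).
\item[(b)] In all cases, $c\les\xi_R(t_2)^{1/2}\les(\log s)^{-\theta_0/2}$ by \eqref{self} and Condition \ref{c:xi}.
\item[(c)] If $t_1=t_2=s$, then $c\les\xi_R(s)+s^{-\beta}$. Indeed, for $r<p$, both factors in the product above are at most $\xi_R(s)$ by \eqref{self}. For $r=p$, Lemma \ref{lem:full} applies.
\end{itemize}

Now use Lemma \ref{lem:gamma}. By (a), the triples with $\max\{p,q\}\ge2m$ contribute in total at most a constant times
\[
N^34^Ns^{-\eta/4}\les e^{2N}s^{-\eta/4}\le s^{-\eta/8}\le s^{-\beta}.
\]
The remaining triples are bounded in number and have bounded weights $2^{p+q}$. Applying (c) or (b) to them, we obtain
\begin{align}
\big\|\Gamma(G_s,G_s)-\E[G_s^2]\big\|_2&\les\xi_R(s)+s^{-\beta},\label{one}\\
\big\|\Gamma(G_{t_1},G_{t_2})-\E[G_{t_1}G_{t_2}]\big\|_2&\les(\log s)^{-\theta_0/2}.\label{two}
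\end{align}

\head{One scale.} Inequality \eqref{stein} with $n=1$, together with \eqref{second} and \eqref{one}, gives
\[
W_2(F_s,Z)\le\|F_s-G_s\|_2+\|\Gamma(G_s,G_s)-1\|_2\les\xi_R(s)+(\log s)^{-\frac d{2\alpha}}.
\]
This is part (1).

\head{Two scales.} In the same way, \eqref{stein} with $n=2$, together with \eqref{second} and \eqref{two}, gives
\[
W_2\big((F_s,F_t),(Z,Z')\big)\les(\log s)^{-\theta_0/2}+(\log s)^{-\frac d{2\alpha}}+(s/t)^\beta.
\]
Part (2) follows from Lemma \ref{lem:asclt}.
\end{proof}

\section{Technical results}\label{s:tech}

We begin with the variance. In case (c3), the computation is that of Maini \cite{Mai23}, specialized to a ball.

\begin{proof}[Proof of Lemma \ref{lem:var}]
For $t\le1$, we have $\sigma_t^2\les t^{2d}\le t^dv(t)$, so assume $t\ge1$. The function $g(z)=\Vol(D\cap(D+z))$ is continuous, vanishes for $|z|>\Delta:=\diam D$, and satisfies $0\le g\le g(0)=\Vol(D)$. Moreover,
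\[
\|f_{t,p}\|^2=t^d\int_{\R^d}\cC^p(z)\,g(z/t)\,dz.
\]

\head{Cases (c1) and (c2).} Since $|\cC|^p\le|\cC|^R$ for $p\in\cP$, \eqref{chaos} gives $\sigma_t^2\les t^dv(\Delta t)\les t^dv(t)$. For the lower bound, pick $p\in\cP$ with $\cC^p\ge0$: an even $p$ in case (c1), and $p=R$ in case (c2). Choose $c>0$ such that $g\ge g(0)/2$ on $\{|z|\le c\}$. Then
\[
t^{-d}\sigma_t^2\ges\int_{|z|\le ct}\cC^p\ges1+\int_{|z|\le ct}\cC^p.
\]
The right side is $\ges v(t)$, because $v$ is bounded in case (c1) and the right side equals $v(ct)$ in case (c2).

\head{Case (c3).} Since $\cC\in L^{M+1}(\R^d)$, the orders $p>M$ contribute between $0$ and $O(t^d)$ to $\sigma_t^2$. As $D$ is a ball, $g(z)=\int_{|z|}^\Delta\psi(r)\,dr$ for $|z|\le\Delta$, where $\psi(r)$ is a positive multiple of $(1-r^2/\Delta^2)^{(d-1)/2}$. By Fubini's theorem,
\[
\frac1{t^dv(t)}\sum_{p=R}^Mb_p^2\|f_{t,p}\|^2=\int_0^\Delta\frac{w_{tr,M}}{v(t)}\,\psi(r)\,dr.
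\]
By \eqref{potter}, $|w_{tr,M}|/v(t)\les r^{-1/2}$ on $(0,\Delta]$, so the integral is bounded. Also $w_{tr,M}/v(t)\to c'r^\rho$ as $t\to\infty$, where $c'=\lim_{t\to\infty}w_{t,M}/v(t)\in(0,1]$. By dominated convergence, the integral has a positive limit.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:high}]
(i) For the finitely many $p\in\cP$ with $p<m$, it suffices to note that $b_p^2\|u_{t,p}\|^2\le1$. Let $p\ge m$. Choose $\varepsilon>0$ such that $0\le\cC(x)\le1-C_2|x|^\alpha\le e^{-C_2|x|^\alpha}$ for $|x|<\varepsilon$.

If $|\cC(x)|=1$ for some $x\ne0$, then $e_{(n+1)x}=\pm e_{nx}$ for all $n$. This gives $|\cC(nx)|=1$, contrary to Condition \ref{c:decay}. By continuity and decay, it follows that $\gamma:=\sup_{|x|\ge\varepsilon}|\cC(x)|<1$; a similar observation is made in \cite[Remark 4.1]{MRZ}. Since $\sigma_t^2\ges t^d$,
\[
\|u_{t,p}\|^2\les\int_{\R^d}|\cC|^p\le\int_{\R^d}e^{-C_2p|x|^\alpha}\,dx+\gamma^{p-m}\int_{\R^d}|\cC|^m\les p^{-d/\alpha}.
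\]

(ii) By the symmetry in \eqref{self}, we may assume $k\ge p/2\ge m$. Bound the integrand of $h_t(k,p-k)$ by $|\cC(x-y)|^m|\cC(z-w)|^m|\cC(x-z)|$, and integrate first in $y$ and $w$. Then \eqref{decay} gives $h_t(k,p-k)\les t^{2d-\eta}\les t^{-\eta}\sigma_t^4$.
\end{proof}

In the last proof, we play the Fourier decay of the ball against the spectral measure, in the spirit of \cite{MN24}.

\begin{proof}[Proof of Lemma \ref{lem:full}]
We claim that, for every $K\ge1$, there is a decomposition $f_{t,p}=f'+f''$ into symmetric tensors such that
\begin{equation}\label{split}
\sup_{z\in sD}\big|\langle f',e_z^{\otimes p}\rangle\big|\les K^{d+1/2}v(t),\qquad\|f''\|\les K^{-1/4}\sigma_t.
\end{equation}

\head{The claim implies the lemma.} By Lemma \ref{lem:high}(i), $\|f''\otimes_pf_{s,q}\|\le\|f''\|\,\|f_{s,q}\|\les K^{-1/4}\sigma_s\sigma_t$. Next,
\[
\|f'\otimes_pf_{s,q}\|^2=\int_{(sD)^2}\langle f',e_z^{\otimes p}\rangle\langle f',e_w^{\otimes p}\rangle\,\cC^{q-p}(z-w)\,dz\,dw\les K^{2d+1}v(t)^2s^{2d},
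\]
and by \eqref{decay} the bound gains a factor $s^{-\eta}$ when $p<q$. Lemma \ref{lem:var} and \eqref{potter} give
\[
\frac{v(t)^2s^{2d}}{\sigma_s^2\sigma_t^2}\asymp\Big(\frac st\Big)^d\,\frac{v(t)}{v(s)}\les\Big(\frac st\Big)^{\eta/2}.
\]
Put $x=s/t$ if $p=q$, and $x=1/t$ if $p<q$. Since $(s/t)^{\eta/2}s^{-\eta}\le t^{-\eta/2}$, in both cases
\[
\|u_{t,p}\otimes_pu_{s,q}\|\les K^{-1/4}+K^{d+1/2}x^{\eta/4}.
\]
With $K=x^{-\eta/(4d+3)}$, both terms on the right equal $x^\beta$.

\head{Proof of the claim in cases (c1) and (c2), or for $p\ge m$.} Take $f''=0$. With $c=2\max_{y\in D}|y|$, we have, for $z\in sD$,
\[
\big|\langle f_{t,p},e_z^{\otimes p}\rangle\big|\le\int_{|y|\le ct}|\cC(y)|^p\,dy\les v(t).
\]

\head{Proof of the claim in case (c3), for $p<m$.} Only finitely many $p$ are involved, so constants may depend on $p$. By Bochner's theorem, $\cC^p(x)=\int e^{i\lambda\cdot x}\,\nu(d\lambda)$ for a symmetric probability measure $\nu$. The spectral representation $e_x^{\otimes p}\mapsto e^{i\lambda\cdot x}$ is an isometry from the closed real span of the tensors $e_x^{\otimes p}$ onto $\{h\in L^2(\nu):h(-\lambda)=\overline{h(\lambda)}\}$. It sends $f_{r,p}$ to $r^d\chi(r\lambda)$, where $\chi(\lambda)=\int_De^{i\lambda\cdot x}\,dx$. Since $D$ is a ball, $|\chi(\lambda)|^2\les(1+|\lambda|)^{-d-1}$; see \cite[Appendix B]{Gra14}.

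Choose $c\in(0,1]$ such that $|\chi|\ge\chi(0)/2$ on $\{|\lambda|\le c\}$. For every $r>0$, \eqref{chaos} and Lemma \ref{lem:var} give
\[
r^{2d}\,\nu\big(|\lambda|\le c/r\big)\les\|f_{r,p}\|^2\le b_p^{-2}\sigma_r^2\les r^dv(r).
\]
Taking $r=ct/K\le t$ and using \eqref{potter}, we get
\begin{equation}\label{ball}
\nu\big(|\lambda|\le K/t\big)\les K^{d+1/2}\,t^{-d}v(t)\qquad\text{for all }K\ge1.
\end{equation}

Let $f'$ and $f''$ correspond to the restrictions of $t^d\chi(t\lambda)$ to $\{|\lambda|\le K/t\}$ and to its complement. For all $z$, we have $|\langle f',e_z^{\otimes p}\rangle|\le t^d\Vol(D)\,\nu(|\lambda|\le K/t)$, so \eqref{ball} gives the first half of \eqref{split}. For the second half, apply \eqref{ball} on dyadic shells:
\[
\|f''\|^2\les t^{2d}\sum_{j\ge0}(2^jK)^{-d-1}\,\nu\big(|\lambda|\le2^{j+1}K/t\big)\les t^dv(t)\sum_{j\ge0}(2^jK)^{-1/2}\les K^{-1/2}\sigma_t^2.\qedhere
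\]
\end{proof}

\end{document}
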